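\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}

\title[Continuity of the intersection number]{A short proof that the
intersection number of integrable quadratic differentials is continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v Sari\'c and Shima proved that, on an arbitrary hyperbolic Riemann surface,
the intersection number of the horizontal foliations of two integrable
holomorphic quadratic differentials is finite and jointly continuous in the
$L^1$-norm. We give a short proof that treats all surfaces at once. We write the
intersection number as an integral over the surface, with a weight that counts
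crossings of leaves, and pass to the limit under the integral sign. The proof
also shows that only one of the two differentials needs to converge in norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\D/\Gamma$, where $\Gamma$ is any Fuchsian group acting on the unit disk
$\D$. Let $A(X)$ be the space of holomorphic quadratic differentials $\varphi$
on $X$ with $\|\varphi\|=\int_X|\varphi|<\infty$. Straightening the horizontal
trajectories of $\varphi$ gives a measured geodesic lamination $\mu_\varphi$. We
give a new proof of the main theorem of \cite{SS}.

\begin{theorem}[\v Sari\'c--Shima]\label{thm:SS}
The intersection number satisfies
$i(\mu_\varphi,\mu_\psi)^2\le\|\varphi\|\,\|\psi\|$, and it is jointly
continuous on $A(X)\times A(X)$ for the $L^1$-norm.
\end{theorem}

\subsection*{Previous work}
On compact surfaces the continuity is classical (see \cite{Bon,Rees}), and the
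inequality is due to Minsky \cite{Min}. For general $X$, the only proof I know of
is that of \cite{SS}. It deduces the inequality from Minsky's by exhaustion and
doubling, using the realization theorem for integrable foliations \cite{S2,S3}
and a Dirichlet principle. It then proves continuity by three separate
arguments. The disk is treated with Strebel's theorem on convergence of totally
regular trajectories \cite{St2}. Groups of the first kind are treated with his
theorem on convergence of heights \cite[Theorem 24.7]{St}. Groups of the second
kind are treated by doubling, puncturing and applying the realization theorem
again.

\subsection*{What is new}
Lift $\varphi$ and $\psi$ to $\D$. For almost every $z\in\D$, each of them has a
regular horizontal trajectory through $z$. Let $N(z)\in\{1,2,\dots,\infty\}$ be
the number of points that these two trajectories have in common, and put
\[
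w(z)=\begin{cases}1/N(z)&\text{if $N(z)$ is finite and odd,}\\
0&\text{otherwise,}\end{cases}
\qquad
J=\Bigl|\operatorname{Im}\Bigl(\sqrt{\varphi}\;\overline{\sqrt{\psi}}\,\Bigr)\Bigr|.
\]
If $\varphi$ or $\psi$ is zero, put $w=0$. The function $w$ and the measure
$J\,dA$ are $\Gamma$-invariant, where $dA$ is Euclidean area.

\begin{theorem}\label{thm:main}
Let $\varphi,\psi,\varphi_n,\psi_n\in A(X)$.
\begin{enumerate}
\item[(i)] $\displaystyle i(\mu_\varphi,\mu_\psi)=\int_X wJ\,dA$.
\item[(ii)] If $\|\varphi_n-\varphi\|\to0$, if $\psi_n\to\psi$ locally
uniformly, and if $\sup_n\|\psi_n\|<\infty$, then
$i(\mu_{\varphi_n},\mu_{\psi_n})\to i(\mu_\varphi,\mu_\psi)$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:SS} follows at once. Since $0\le w\le1$ and
$J\le|\varphi|^{1/2}|\psi|^{1/2}$, part (i) and Cauchy--Schwarz give the
inequality. Since norm convergence implies locally uniform convergence, part
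(ii) gives the continuity.

The formula (i), the weaker hypothesis in (ii), and the proof are the
contributions of this paper. The proof uses none of the results listed under
previous work, not even the compact case. Part (i) comes from the change of
variables formula. For part (ii) we show that $w$ varies continuously in
measure, because most trajectories have short tails.

\subsection*{Sources of ideas}
The length--area method and the unfolding of invariant integrals are classical.
Trajectories with common ends were studied by Marden and Strebel \cite{MS}.
Lemma \ref{lem:tails} replaces the theorems on convergence of trajectories known
for compact surfaces \cite{MS2} and for the disk \cite{St2}. The view of
intersection number as an area underlies Guirardel's core \cite{Gui}, which
Sagman and \v Sari\'c \cite{SaS} recently generalized to filling pairs on
arbitrary surfaces.

\section{Background}

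We regard $\varphi\in A(X)$ as a holomorphic function on $\D$ with
$(\varphi\circ\gamma)(\gamma')^2=\varphi$ for all $\gamma\in\Gamma$. A compact
subset of $\D$ meets only finitely many of its translates, so the mean value
inequality gives
\begin{equation}\label{eq:sup}
\max_{|z|\le r}|\varphi(z)|\le C_r\|\varphi\|\qquad(r<1).
\end{equation}
Distances, diameters and areas are Euclidean. The \emph{$\varphi$-length} of an
arc is the integral of $ds=|\varphi|^{1/2}|dz|$. A \emph{leaf} of $\varphi\ne0$
is a maximal horizontal trajectory in $\D$ that does not run into a zero. All
but countably many horizontal trajectories are leaves, and distinct leaves are
disjoint.

We quote three classical facts. The second is needed even to define
$\mu_\varphi$.
\begin{enumerate}
\item[(A)] A horizontal or vertical arc has smaller $\varphi$-length than every
other arc in $\D$ with the same endpoints \cite[\S\S14, 16]{St}. In particular,
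a horizontal arc and a vertical arc meet at most once.
\item[(B)] Each leaf is a simple arc that converges in its two directions to two
distinct points of $\partial\D$, called its \emph{ends} (\cite{MS}; see also
\cite[\S3.1]{S1}).
\item[(C)] The stabilizer $\Gamma_\xi$ of a point $\xi\in\partial\D$ is trivial
or infinite cyclic. A point of $\partial\D$ outside the limit set has a
neighborhood disjoint from all its other translates. An open arc contained in
the limit set contains both fixed points of some hyperbolic element of $\Gamma$
\cite[Chapters 5 and 8]{Bea}.
\end{enumerate}

Away from the zeros, $\D$ is covered by countably many rectangles in natural
parameters $u+iv=\int\sqrt\varphi\,dz$. By (A), a leaf crosses each rectangle at
most once. So the transverse measure $|dv|$ is a $\sigma$-finite,
$\Gamma$-invariant measure $m_\varphi$ on the set of leaves. For Borel $f\ge0$
we have
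\begin{align}
\int_\D f\,|\varphi|\,dA&=\int\Bigl(\int_\ell f\,ds\Bigr)\,dm_\varphi(\ell),
\label{eq:fubini}\\
\int_\D f\,J\,dA&=\iint\sum_{z\in\ell\cap\ell'}f(z)\;
dm_\varphi(\ell)\,dm_\psi(\ell').\label{eq:area}
\end{align}
Both identities can be checked locally. The first is Fubini's theorem. The
second is the change of variables formula with multiplicity (the area formula)
for the smooth map $(v_\varphi,v_\psi)$, whose absolute Jacobian is $J$.

The lift of $\mu_\varphi$ to $\D$ is the image of $m_\varphi$ under the map that
sends a leaf to the hyperbolic geodesic with the same ends
\cite[\S3.2]{S1}. We put $\mu_0=0$. Call a leaf $\ell$ of $\varphi$ and a leaf
$\ell'$ of $\psi$ \emph{linked} if their four ends are distinct and alternate on
$\partial\D$. This says that their geodesics cross transversely, at a point
$p(\ell,\ell')$.

Let $\chi$ be the indicator function of a Borel fundamental set for $\Gamma$,
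divided by the order of the stabilizer at any elliptic fixed points. Then
$\sum_{\gamma}\chi\circ\gamma=1$, and integration over $X$ is integration over
$\D$ against $\chi$. The intersection number is the total mass on $X$ of the
product of the two transverse measures at transverse crossings \cite[\S5]{SS}.
That is,
\begin{equation}\label{eq:def}
i(\mu_\varphi,\mu_\psi)=\iint_{\text{linked}}\chi\bigl(p(\ell,\ell')\bigr)\,
dm_\varphi(\ell)\,dm_\psi(\ell').
\end{equation}

We use the following form of the length--area inequality. In upper bounds such
as this one, ``measure'' may be read as outer measure.

\begin{lemma}\label{lem:LA}
Let $\zeta\in\mathbb C$ and $0<a<b$. The leaves that contain an arc of
$\varphi$-length at most $L$ joining $\{|z-\zeta|\le a\}$ to
$\{|z-\zeta|\ge b\}$ have measure at most $2\pi L/\log(b/a)$.
\end{lemma}

\begin{proof}
Let $f=|\varphi|^{-1/2}|z-\zeta|^{-1}$ where $a<|z-\zeta|<b$, and $f=0$
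elsewhere. On such an arc $\int f\,ds\ge\log(b/a)$, so
$\int f^2ds\ge\log^2(b/a)/L$ by Cauchy--Schwarz. Now apply \eqref{eq:fubini} to
$f^2$, noting that $\int_\D f^2|\varphi|\,dA\le2\pi\log(b/a)$.
\end{proof}

\section{The integral formula}

In this section $\varphi$ and $\psi$ are nonzero, since otherwise both sides of
(i) vanish.

\begin{lemma}\label{lem:ends}
Let $\xi\in\partial\D$, and let $E$ be the set of leaves of $\varphi$ with an
end at $\xi$. If $\Gamma_\xi$ is trivial, then $E$ is null. If
$\Gamma_\xi=\langle g\rangle$ is infinite, then almost every leaf in $E$ is
$g$-invariant.
\end{lemma}

\begin{proof}
We first show that a measurable set $W\subset E$ is null if $hW\cap W=\emptyset$
for all $h\in\Gamma_\xi\setminus\{1\}$. For any leaf $\ell$, at most two elements
$\gamma\in\Gamma$ satisfy $\gamma\ell\in W$, one for each end of $\ell$ that can
be sent to $\xi$. So the union $S$ of the leaves in $W$ has
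$\int_S|\varphi|\,dA\le2\|\varphi\|$. By \eqref{eq:fubini}, almost every leaf in
$W$ has finite $\varphi$-length. But the leaves of finite $\varphi$-length ending
at $\xi$ form a null set: for each $k\in\mathbb N$, apply Lemma \ref{lem:LA} with
$\zeta=\xi$, $L=k$, $b=1/k$, and let $a\to0$. So $W$ is null.

If $\Gamma_\xi$ is trivial, take $W=E$. Otherwise orient the leaves in $E$
towards $\xi$. They are disjoint, so their left sides are linearly ordered by
inclusion, and $g$ preserves this order. The area $\lambda(\ell)$ of the left
side of $\ell$ is strictly increasing for this order. Hence, if $g\ell\ne\ell$,
the sequence $\lambda(g^k\ell)$ is strictly monotone. The non-invariant leaves
are therefore covered by the countably many sets
\[
W_q^{\pm}=\{\ell\in E:\ \lambda(\ell)<q\le\lambda(g^{\pm1}\ell)\},
\qquad q\in\mathbb Q,
\]
and each of these is disjoint from its other $\Gamma_\xi$-translates. So each is
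null.
\end{proof}

\begin{lemma}\label{lem:generic}
For $(m_\varphi\times m_\psi)$-almost every pair $(\ell,\ell')$, all
intersections of $\ell$ and $\ell'$ are transverse, and if $\ell$ and $\ell'$
have a common end, then $\ell\cap\ell'$ is empty or infinite.
\end{lemma}

\begin{proof}
Transversality follows from \eqref{eq:area} with $f$ the indicator of $\{J=0\}$.
Since $m_\psi$ is $\sigma$-finite, only countably many points $\xi$ are ends of a
set of $\psi$-leaves of positive measure. By Fubini's theorem, the pairs with a
common end outside this countable set form a null set. For each $\xi$ in the
countable set, Lemma \ref{lem:ends} shows that almost every pair with common end
$\xi$ is invariant under an infinite cyclic group $\Gamma_\xi$. This group acts
freely on $\ell\cap\ell'$.
\end{proof}

Call a pair with these two properties \emph{generic}. If a generic pair has no
common end, then $\ell\cap\ell'$ is compact and discrete, hence finite. As
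$\ell'$ changes sides of $\ell$ at each intersection, their number is then odd
exactly when the pair is linked. If a generic pair has a common end, it is not
linked, and the number is $0$ or $\infty$. Thus \emph{a generic pair is linked
if and only if $\#(\ell\cap\ell')$ is finite and odd.}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
On the $\Gamma$-invariant set of generic linked pairs, with the measure
$m_\varphi\times m_\psi$, consider the functions
\[
F(\ell,\ell')=\chi\bigl(p(\ell,\ell')\bigr),\qquad
G(\ell,\ell')=\frac1{\#(\ell\cap\ell')}\sum_{z\in\ell\cap\ell'}\chi(z).
\]
We have $\sum_\gamma F\circ\gamma=\sum_\gamma G\circ\gamma=1$. Since the measure
is invariant,
\[
\int F=\sum_\gamma\int F\cdot(G\circ\gamma)
=\sum_\gamma\int(F\circ\gamma^{-1})\cdot G=\int G .
\]
The left side is $i(\mu_\varphi,\mu_\psi)$ by \eqref{eq:def}. The right side is
$\int_\D\chi wJ\,dA$ by \eqref{eq:area} with $f=\chi w$.
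\end{proof}

\section{Most leaves have short tails}

The next lemma is uniform over the unit ball of $A(X)$.

\begin{lemma}\label{lem:tails}
For every $\eps\in(0,1)$ there are radii $1-\eps<r<R<1$ with the following
property. If $0<\|\varphi\|\le1$, then every leaf $\ell$ of $\varphi$ outside a
set of measure at most $2\eps$ satisfies:
\begin{enumerate}
\item[(a)] each subarc of $\ell$ in $\{|z|>r\}$ has diameter at most $\eps$;
\item[(b)] each subarc of $\ell$ with both endpoints in $\{|z|\le r\}$ lies in
$\{|z|<R\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of $r$.} Divide $\partial\D$ into finitely many closed arcs $I$ of
length $|I|\le\eps/3$. For $r>1-\eps/3$, let
$Q_I=\{t\xi: r<t<1,\ \xi\in I\}$. A leaf violating (a) \emph{traverses} some
$Q_I$, meaning that it has a subarc in $Q_I$ joining the two radial sides. We
show that, for each $I$, the measure $m$ of the leaves traversing $Q_I$ tends to
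$0$ as $r\to1$, uniformly in $\varphi$.

Suppose that $I$ is not contained in the limit set. Shrinking $I$ can only
increase $m$, so by (C) we may assume that $Q_I$ injects into $X$ for $r$ near
$1$. A traversing arc has Euclidean length at least $r|I|$. Apply
\eqref{eq:fubini} with $f=|\varphi|^{-1/2}$ on $Q_I$ and $f=0$ elsewhere:
\[
r|I|\,m\le\int_{Q_I}|\varphi|^{1/2}dA\le\area(Q_I)^{1/2}\longrightarrow0 .
\]

Otherwise, the interior of $I$ contains both ends of the axis $\sigma$ of a
hyperbolic element $g\in\Gamma$. Take $r$ so close to $1$ that the hyperbolic
length of $\sigma\cap\{|z|\le r\}$ exceeds the translation length of $g$. Then no
leaf traverses $Q_I$. Indeed, a traversing arc meets both rays of
$\sigma\cap\{|z|>r\}$, so it has a subarc $\alpha$ that joins them and is
otherwise disjoint from $\sigma$. The arcs $\alpha$ and $g\alpha$ lie on the same
side of $\sigma$, and their endpoints alternate along $\sigma$. So their
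interiors meet. This is impossible: the interiors are distinct components of
leaves with $\sigma$ removed, and such components are disjoint.

Fix $r$ so that the leaves violating (a) have measure at most $\eps$.

\smallskip
\emph{Choice of $R$.} Let $T=\{|z|=r\}$. By \eqref{eq:sup} there is $L$,
independent of $\varphi$, with $|\varphi|^{1/2}\le L/2\pi$ on $T$. A leaf
violating (b) contains an \emph{excursion}: an arc $\alpha$ that has its
endpoints on $T$, otherwise lies in $\{|z|>r\}$, and reaches $\{|z|\ge R\}$.
Together with an arc $T_\alpha$ of $T$, it bounds a closed Jordan region
$D_\alpha\subset\{r\le|z|<1\}$. By (A), the $\varphi$-length of $\alpha$ is at
most that of $T_\alpha$, hence at most $L$.

Mark $k$ equally spaced points on $T$. If the interior of $T_\alpha$ contains no
marked point, then $\alpha$ has $\varphi$-length at most $L/k$. By Lemma
\ref{lem:LA} with $\zeta=0$, the leaves with such an excursion have measure at
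most $2\pi L/(k\log(R/r))$.

Now consider the excursions, if any, for which the interior of $T_\alpha$
contains a given marked point. Their regions $D_\alpha$ overlap near that point,
and distinct excursions have disjoint interiors, so these regions are nested.
The nonempty compact sets $D_\alpha\cap\{|z|\ge R\}$ therefore have a common
point $z_0$. Each of these excursions must meet the radial segment from $z_0$ to
$\zeta=z_0/|z_0|$, and so it joins $\{|z-\zeta|\le1-R\}$ to
$\{|z-\zeta|\ge1-r\}$. Apply Lemma \ref{lem:LA} once for each marked point.
Altogether, the leaves violating (b) have measure at most
\[
\frac{2\pi L}{k\log(R/r)}+\frac{2\pi Lk}{\log\frac{1-r}{1-R}} .
\]
This is less than $\eps$ if we take first $k$ large and then $R$ close to $1$.
\end{proof}

\section{Continuity}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
After scaling, we may assume that all norms are at most $1$. Let $N_n,w_n,J_n$
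correspond to $(\varphi_n,\psi_n)$. By (i),
\[
\bigl|i(\mu_{\varphi_n},\mu_{\psi_n})-i(\mu_\varphi,\mu_\psi)\bigr|
\le\int_X|J_n-J|\,dA+\int_X|w_n-w|\,J\,dA .
\]
The first term tends to $0$, because $J_n\to J$ locally uniformly and, for
compact $Y\subset X$,
\[
\int_{X\setminus Y}J_n\,dA\le
\Bigl(\|\varphi_n-\varphi\|+\int_{X\setminus Y}|\varphi|\Bigr)^{1/2}.
\]
In the second term, the measure $\chi J\,dA$ is finite and has locally bounded
density. So it suffices to prove that
\begin{equation}\label{eq:goal}
\int_K|w_n-w|\,dA\to0\qquad\text{for every compact }
K\subset\{z\in\D:J(z)>0\}.
\end{equation}
Fix $\eps\in(0,1)$ with $K\subset\{|z|\le1-\eps\}$, and take $r,R$ from Lemma
\ref{lem:tails}. Call a leaf \emph{good} if it lies outside the exceptional set
of that lemma.

\smallskip
\emph{Step 1: most points lie on good leaves.} Let $K_n$ be the set of points of
$K$ that lie both on a good leaf of $\varphi_n$ and on a good leaf of $\psi_n$.
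By (A) and \eqref{eq:sup}, the part of any $\varphi_n$-leaf between its first and
last points in $K$ has uniformly bounded $\varphi_n$-length. For large $n$,
$|\varphi_n|$ is uniformly bounded away from $0$ on $K$. The same holds for
$\psi_n$. So \eqref{eq:fubini} gives $\area(K\setminus K_n)\le C\eps$ for large
$n$, with $C$ independent of $n$ and $\eps$.

\smallskip
\emph{Step 2: on good leaves the number of crossings converges.} For almost every
$z\in K$, the leaves $\ell$ of $\varphi$ and $\ell'$ of $\psi$ through $z$ form a
generic pair. This follows from Lemma \ref{lem:generic} and \eqref{eq:area},
with $f$ the indicator of the set where it fails. Fix such a point $z$, and let
$\ell_n,\ell_n'$ be the horizontal trajectories of $\varphi_n,\psi_n$ through
$z$. Trajectories of $\varphi_n$ solve $\dot z=\varphi_n(z)^{-1/2}$. So each
compact subarc of $\ell$ containing $z$ is a $C^1$ limit of subarcs of $\ell_n$
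containing $z$, and likewise for $\ell'$.

If $N(z)=\infty$, then $N_n(z)\to\infty$, because any finite number of transverse
intersections persists. So $w_n(z)\to0=w(z)$. In this case put $\delta(z)=\infty$.

If $N(z)<\infty$, then $\ell$ and $\ell'$ have no common end. Let $\delta(z)>0$
be the least distance from an end of one of them to the closure of the other. We
claim:
\begin{equation}\label{eq:claim}
\text{if $\delta(z)>4\eps$, then $N_n(z)=N(z)$ for all large $n$ with $z\in K_n$.}
\end{equation}
Choose a compact subarc $\alpha\ni z$ of $\ell$ whose endpoints lie in
$\{|z|>R\}$, so long that each component of $\ell\setminus\alpha$ lies within
$\eps/2$ of an end of $\ell$. Choose $\alpha'\subset\ell'$ in the same way, and
let $\alpha_n\subset\ell_n$ and $\alpha_n'\subset\ell_n'$ be the approximating
arcs. The arcs $\alpha$ and $\alpha'$ meet in exactly $N(z)$ points, all interior
and transverse. Hence so do $\alpha_n$ and $\alpha_n'$ for large $n$.

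It remains to see that $\ell_n$ and $\ell_n'$ meet nowhere else when $n$ is large
and $z\in K_n$. We have $|z|\le r$, and the endpoints of $\alpha_n$ have modulus
greater than $R$. By (b), the two components of $\ell_n\setminus\alpha_n$ never
return to the closed disk of radius $r$. By (a), each has diameter at most
$\eps$, so each lies within $2\eps$ of an end of $\ell$. The same reasoning
applies to $\ell_n'$, and shows in particular that all of $\ell_n'$ lies within
$2\eps$ of the closure of $\ell'$. Since $\delta(z)>4\eps$, the set
$\ell_n\setminus\alpha_n$ misses $\ell_n'$. Symmetrically,
$\ell_n'\setminus\alpha_n'$ misses $\ell_n$. This proves \eqref{eq:claim}.

\smallskip
\emph{Step 3: conclusion.} By Step 2, $\mathbf 1_{K_n}|w_n-w|\to0$ almost
everywhere on $\{z\in K:\delta(z)>4\eps\}$. Bounded convergence and Step 1 give
\[
\limsup_{n\to\infty}\int_K|w_n-w|\,dA\le
C\eps+\area\{z\in K:\delta(z)\le4\eps\}.
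\]
The function $\delta$ is positive almost everywhere and does not depend on
$\eps$. Letting $\eps\to0$ proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
Norm convergence cannot be weakened in both variables at once. If
$\psi=-\varphi\neq0$, then $J=|\varphi|$, and $N=1$ by (A). So (i) gives
$i(\mu_\varphi,\mu_{-\varphi})=\|\varphi\|$. On $X=\D$, the differentials
$\varphi_n=(n+2)z^n\,dz^2$ tend to $0$ locally uniformly, while
$i(\mu_{\varphi_n},\mu_{-\varphi_n})=\|\varphi_n\|=2\pi$.
\end{remark}

\end{document}
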